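\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}

\title{Radical supports and general forms}
\author{Claude}
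\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which multidegrees force an ideal to be radical when some generators are arbitrary and the others are general? If all are arbitrary, Conca, De Negri and Gorla proved that the multidegrees must form a forest. We answer the question for every mixture of the two kinds by an explicit system of inequalities. For instance, general bilinear forms indexed by the edges of a graph generate a radical ideal, whatever the number of variables, exactly when the graph is a union of two forests. The proof rests on a sharp bound for the Betti degrees of ideals with radical support. We also give criteria for the two extreme cases in a fixed polynomial ring, allowing general forms of any multidegree and arbitrary forms in non-standard gradings.
\end{abstract}

\maketitle

\section{Radical pairs}

Fix an infinite field $K$, of any characteristic. For $m\in\NN_{>0}^n$ we grade
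$$S=S(m)=K[x_{ij} : j\in[n],\ 1\le i\le m_j]$$
by $\deg x_{ij}=e_j\in\ZZ^n$. The variables of degree $e_j$ form the block $j$, and $\mm_j$ is the ideal they generate. A subset $A\subseteq[n]$ is identified with the degree $\sum_{j\in A}e_j$. For $c\in\ZZ^n$ and $J\subseteq[n]$ we put $c(J)=\sum_{j\in J}c_j$.

Let $\A=\{A_1,\dots,A_s\}$ be a collection of non-empty subsets of $[n]$, possibly with repetitions. An ideal has support $\A$ if it is generated by forms $f_v\in S_{A_v}$, $v\in[s]$, some of which may be zero. The incidence graph $\Gamma(\A)$ is the bipartite graph joining the index $v\in[s]$ to the label $j\in[n]$ when $j\in A_v$. Its cycles are the ``cycles with distinct edge labels'' of \cite{CDG3}, so the main theorem of that paper gives the following.

\begin{Theorem}[Conca, De Negri, Gorla]\label{cdg}
Over any field, all ideals with support $\A$, in all the rings $S(m)$, are radical if and only if $\Gamma(\A)$ is a forest. In that case they are Cartwright-Sturmfels ideals.
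\end{Theorem}

Such a collection is called a radical support. A cycle in $\Gamma(\A)$ produces some non-radical ideal, but the theorem does not say what happens for most choices of the generators.

\begin{Remark}\label{bilinear}
Let $m=(2,2)$. Two bilinear forms may generate a non-radical ideal, but two general ones do not. Three general bilinear forms have no common zero in $\PP^1\times\PP^1$. The radical of their ideal then contains all four bilinear monomials, so the ideal is not radical.
\end{Remark}

We therefore allow two kinds of generators. Let $\B=\{B_1,\dots,B_t\}$ be a second collection. Either collection may be empty.

\begin{Definition}
We call $(\A,\B)$ a radical pair over $K$ if, for every $m$ and every ideal $I_0\subseteq S(m)$ with support $\A$, the ideal $I_0+(g_1,\dots,g_t)$ is radical for all $(g_1,\dots,g_t)$ in a non-empty Zariski open subset of $S_{B_1}\times\dots\times S_{B_t}$.
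\end{Definition}

Radical pairs will be described by two functions of $J\subseteq[n]$:
$$\eps_\A(J)=\sum_{v}\max\{|A_v\cap J|-1,\,0\},\qquad
\rho_\A(J)=\sum_T\max\{\eps_\A(J\cap T),\,|J\cap T|-2\}.$$
Here $T$ runs over the sets of labels of the connected components of $\Gamma(\A)$, isolated labels included. If $\Gamma(\A)$ is a forest, then the subgraph induced on $J$ and its neighbours has $|J|-\eps_\A(J)$ components. If $J$ is the set of labels of a cycle, then $\eps_\A(J)\ge|J|$. So $\Gamma(\A)$ is a forest if and only if $\eps_\A(J)\le|J|-1$ for all $J\ne\emptyset$.

Our main result, Theorem \ref{main}, says that $(\A,\B)$ is a radical pair if and only if $\Gamma(\A)$ is a forest and
$$\rho_\A(J)+\eps_\B(J)\le 2(|J|-1)\quad\text{for all }J\neq\emptyset.$$
The case $\B=\emptyset$ is the criterion of Theorem \ref{cdg}, which we use in the proof. In Section \ref{fixed} we drop the quantifier over $m$ in the two extreme cases.

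Cartwright-Sturmfels ideals were introduced in \cite{CDG1} and are surveyed in \cite{CDG2}. Caminata, Cid-Ruiz and Conca extended them to non-standard gradings \cite{CCC}. A gluing theorem of Conca, De Negri and Welker, quoted in \cite[Section 2]{T}, also yields the sufficiency in Theorem \ref{cdg}. The ideals considered here are usually not Cartwright-Sturmfels. Computing a saturation through the local cohomology of a Koszul complex is a standard method of elimination theory. Bus\'e, Chardin and Nemati \cite{BCN} and Bus\'e and Checa \cite{BC} apply it to $r+1$ generic forms on a multiprojective or toric variety of dimension $r$, and generic bilinear systems are studied in \cite{FSS}. We know of no earlier characterization of the multidegrees for which general forms generate a radical ideal.

\section{Cartwright-Sturmfels ideals and Betti degrees}

For $\emptyset\ne L\subseteq[n]$ let $S^L$ be the subring generated by the blocks in $L$, and put $I^L=I\cap S^L$. If $I$ is generated by multigraded forms, then $I^L$ is generated by those which lie in $S^L$. We call $(i,c)$ a Betti degree of $S/I$ if $\Tor^S_i(S/I,K)_c\ne0$. The Betti degrees of $S^L/I^L$ are those of $S/I$ with $\supp(c)\subseteq L$.

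A multigraded ideal is Cartwright-Sturmfels if its multigraded generic initial ideal is radical. We need only the following facts from \cite{CDG1}; see also \cite[Propositions 2.4 and 2.6]{CDG2}.

\begin{Proposition}\label{cs}
If $I$ is Cartwright-Sturmfels, then $\reg(I)\le n$. Moreover $I^L\subseteq S^L$ is Cartwright-Sturmfels for every $L$, and so is $I:\ell$ for every multigraded linear form $\ell$.
\end{Proposition}

For $c\in\NN^n$ set $\|c\|=\sum_j\max\{c_j-1,0\}$.

\begin{Lemma}\label{one}
If $I$ is Cartwright-Sturmfels and $(i,c)$ is a Betti degree of $S/I$ with $c\neq0$, then $\|c\|\le i-1$.
\end{Lemma}

\begin{proof}
With $L=\supp(c)$ we have $c(L)-(i-1)\le\reg(I^L)\le|L|$.
\end{proof}

For radical supports one often gains a further unit.

\begin{Lemma}\label{two}
Let $\Gamma(\A)$ be a forest, let $I$ have support $\A$, and let $(i,c)$ be a Betti degree of $S/I$. Suppose that $c_j\le1$ and that two labels of $\supp(c)\setminus\{j\}$ lie in different components of $\Gamma(\A)-j$. Then $\|c\|\le i-2$.
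\end{Lemma}

\begin{proof}
Split $[n]\setminus\{j\}$ into sets $L_1,L_2$, both meeting $\supp(c)$, such that each $A_v$ lies in $L_1\cup\{j\}$ or in $L_2\cup\{j\}$. Adjoin to $S$ a second copy $x'_{kj}$ of the variables $x_{kj}$, again of degree $e_j$, and call the new ring $S'$. Replace $x_{kj}$ by $x'_{kj}$ in those $f_v$ for which $A_v$ meets $L_2$. Let $Q_0$ be the ideal generated by the resulting $s$ forms, and put
$$\ell_k=x_{kj}-x'_{kj},\qquad Q_k=Q_0+(\ell_1,\dots,\ell_k).$$
Adding singletons to $\A$ creates no cycle, so every $Q_k$ is Cartwright-Sturmfels. The Betti degrees of $S/I$ are among those of $S'/Q_{m_j}$. It is thus enough to prove, by induction on $k$, that $\Tor_i^{S'}(S'/Q_k,K)_c\ne0$ implies $\|c\|\le i-2$.

The ring $S'/Q_0$ is a tensor product over $K$ of two quotients by Cartwright-Sturmfels ideals, in the blocks $L_1\cup\{j\}$ and $L_2\cup\{j\}$. Hence $(i,c)=(i',c')+(i'',c'')$ for Betti degrees of the two factors. Both $c'$ and $c''$ are non-zero, and their supports are disjoint because $c_j\le1$. Lemma \ref{one} gives $\|c\|=\|c'\|+\|c''\|\le i-2$.

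For $k>0$ consider the exact sequence
$$0\to \big(S'/(Q_{k-1}:\ell_k)\big)(-e_j)\to S'/Q_{k-1}\to S'/Q_k\to0.$$
Either $(i,c)$ is a Betti degree of $S'/Q_{k-1}$ and induction applies, or $(i-1,c-e_j)$ is a Betti degree of $S'/(Q_{k-1}:\ell_k)$. In the second case $c_j=1$ and $c-e_j\ne0$. Then Proposition \ref{cs} and Lemma \ref{one} give $\|c\|=\|c-e_j\|\le i-2$.
\end{proof}

\begin{Theorem}\label{bound}
Let $\Gamma(\A)$ be a forest and let $I$ have support $\A$. Then $c(J)-i\le\rho_\A(J)$ for every Betti degree $(i,c)$ of $S/I$ and every $J\subseteq[n]$.
\end{Theorem}

\begin{proof}
The ring $S/I$ is a tensor product over the components of $\Gamma(\A)$, so we may assume that $\Gamma(\A)$ is a tree. The cases $c=0$ and $J=\emptyset$ are clear. Otherwise Lemma \ref{one} gives
$$c(J)\le\|c\|+|J|\le i-1+|J|,$$
which suffices if $\eps_\A(J)=|J|-1$.

Let $\eps_\A(J)\le|J|-2$. We must exclude $c(J)=i-1+|J|$. This equality forces $J\subseteq\supp(c)$, $c_j\le1$ for all $j\notin J$, and $\|c\|=i-1$. The subgraph induced on $J$ and its neighbours is disconnected, so the path joining some two labels of $J$ passes through a label $j\notin J$. This contradicts Lemma \ref{two}.
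\end{proof}

The bound is attained, in a form that we will need later. Let $s_j$ be the number of indices $v$ with $j\in A_v$, and put $\mu_j=\max\{s_j,1\}$.

\begin{Proposition}\label{sharp}
Let $\Gamma(\A)$ be a forest and $J\subseteq[n]$. There is an ideal $I\subseteq S=S(\mu)$ with support $\A$ such that:
\begin{itemize}
\item[(1)] every Betti degree $(i',c')$ of $S/I$ satisfies $c'_j\le s_j$ for all $j$;
\item[(2)] some Betti degree $(i,c)$ satisfies $c_j=s_j$ for all $j\in J$, and $c(J)-i=\rho_\A(J)$.
\end{itemize}
\end{Proposition}

\begin{proof}
Again we may assume that $\Gamma(\A)$ is a tree. If $J=\emptyset$, take $I=0$. If $\eps_\A(J)=|J|-1$, take for the $f_v$ pairwise coprime monomials. Their Koszul complex is the minimal resolution, and the summand indexed by $\{v: A_v\cap J\ne\emptyset\}$ gives (2).

Now let $J\neq\emptyset$ and $\eps_\A(J)\le|J|-2$, so that $\rho_\A(J)=|J|-2$. In the block $j$ choose linear forms $y_j$ and $\ell_{vj}$, one for each $v$ with $j\in A_v$, which span $S_{e_j}$ and are subject only to the relation $\sum_v\ell_{vj}=0$. Set
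$$f_v=\sum_{j\in A_v}\ell_{vj}\prod_{k\in A_v\setminus\{j\}}y_k,\qquad I=(f_1,\dots,f_s).$$
Let $P\supseteq I$ be the ideal generated by all the $\ell_{vj}$.

Root the tree at an index $v_0$. For $v\ne v_0$ put $z_v=\ell_{vj}$, where $j$ is the parent of $v$. The $z_v$ and the $y_j$ form a basis of the linear forms of $S$, and $P=(z_v: v\ne v_0)$ has height $s-1$. If $j$ is a child of $v$, then $\ell_{vj}$ is minus the sum of the $z_w$ over the children $w$ of $j$.

Take a lexicographic order in which the $z$'s exceed the $y$'s and decrease with the distance from the root. For $v\neq v_0$ the leading monomial of $f_v$ is $z_v\prod y_k$, where $k$ runs over the children of $v$. These monomials are pairwise coprime and involve no $y_j$ with $j\in A_{v_0}$. Since $v_0$ is arbitrary, $I+(y_j)$ has height at least $s$ for every $j$. On the other hand, once all the $y_j$ are inverted, the $f_v$ with $v\ne v_0$ are triangular in the $z_v$ and generate $P$. Hence $I$ has height $s-1$, and $P/I$ is supported in height at least $s$.

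Let $\K$ be the Koszul complex of $f_1,\dots,f_s$, and put $\sigma=(s_1,\dots,s_n)$ and $\mathbf 1=(1,\dots,1)$. By \cite[Theorem 1.6.16]{BH} we have $H_i(\K)=0$ for $i\ge2$, and
$$H_1(\K)\cong\Ext^{s-1}_S(S/I,S)(-\sigma)\cong\Ext^{s-1}_S(S/P,S)(-\sigma)\cong(S/P)(-\mathbf 1).$$
The last step uses that $P$ has $s_j-1$ minimal generators of degree $e_j$. We obtain a long exact sequence
$$\cdots\to\K_i\otimes K\to\Tor_i^S(S/I,K)\to\Tor_{i-2}^S(S/P,K)(-\mathbf 1)\to\K_{i-1}\otimes K\to\cdots,$$
and (1) follows.

Let $c_j=s_j$ for $j\in J$ and $c_j=1$ otherwise, and let $i=2+\sum_{j\in J}(s_j-1)$. Then $c(J)-i=|J|-2$, and the third term of the sequence is non-zero in degree $c$. The fourth term vanishes in that degree, since every generator of $\K_{i-1}$ has a degree $d$ with $d(J)\le i-1+\eps_\A(J)<c(J)$. This proves (2).
\end{proof}

\section{General forms and local cohomology}\label{general}

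Let $\bb=\mm_1\cdots\mm_n$ and $\PP=\PP^{m_1-1}\times\dots\times\PP^{m_n-1}$. A multigraded ideal $I$ defines a subscheme $Z(I)\subseteq\PP$. The same notation applies to $S^L$, where we write $\bb_L=\prod_{j\in L}\mm_j$.

\begin{Lemma}\label{reduce}
Let $I$ be a multigraded ideal such that $Z(I^L)$ is reduced for every $L\ne\emptyset$. Then $I$ is radical if and only if $H^0_{\bb_L}(S^L/I^L)_a=0$ for all $L\neq\emptyset$ and all $a\in\NN^n$ with $\supp(a)=L$.
\end{Lemma}

\begin{proof}
The radical of $I$ is multigraded. A form of degree $a$ lies in the ideal $\bb_L$ of $S^L$, where $L=\supp(a)$. If a power of $\bb_L$ kills it modulo $I^L$, it is therefore nilpotent modulo $I$. The converse holds because $Z(I^L)$ is reduced.
\end{proof}

In the rest of this section $\Gamma(\A)$ is a forest, $I_0$ has support $\A$, and $g=(g_1,\dots,g_t)$ are general forms of degrees $d_1,\dots,d_t\in\NN^n\setminus\{0\}$. We put $I=I_0+(g)$. The next lemma takes the place of Bertini's theorem in arbitrary characteristic.

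\begin{Lemma}\label{bertini}
The scheme $Z(I)$ is reduced, and the Koszul homology $H_p(g;S/I_0)$ is $\bb$-torsion for $p>0$.
\end{Lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $X=Z(I_0)$. We want $Z(I)$ to be reduced and $g$ to be a regular sequence in $\OO_{X,x}$ at each of its points $x$. The tuples $g$ with the second property form an open set, over which the proper family of the schemes $Z(I)$ is flat. In such a family, having reduced fibres is an open condition. See \cite[11.3.8 and 12.2.4]{EGA} for these facts. So one example is enough.

Let each $g_w$ be a product of multigraded linear forms. Choose the factors one at a time, each avoiding the associated points of all sections of $X$ by sets of earlier factors. The factors vanishing at a point $x\in Z(I)$ then form a regular sequence in $\OO=\OO_{X,x}$. Hence $\OO$ is flat over the polynomial ring in these factors, localized at the origin.

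Up to units, the $g_w$ are pairwise coprime squarefree monomials of that polynomial ring. By flatness they form a regular sequence in $\OO$, and $(g)\OO$ is the intersection of the ideals $(\ell_1,\dots,\ell_t)\OO$, where $\ell_w$ is a linear factor of $g_w$ vanishing at $x$. Each $I_0+(\ell_1,\dots,\ell_t)$ is radical by Theorem \ref{cdg}, so $(g)\OO$ is radical.
\end{proof}

The type of $b\in\ZZ^n$ is the set $J=\{j: b_j<0\}$. Put
$$q(J)=1+\sum_{j\in J}(m_j-1).$$
By the K\"unneth formula on $\PP$, if $b$ has type $J$ then
\begin{equation}\label{kunneth}
H^q_\bb(S)_b\ne0\iff J\ne\emptyset,\quad q=q(J),\quad b_j\le-m_j\ \text{ for all }j\in J.
\end{equation}

Let $C$ be the tensor product of the minimal free resolution of $S/I_0$ with the Koszul complex of $g$. It is a minimal complex of free modules. We say that a summand $S(-u)$ of $C$ contributes in degree $a$, with type $J$, if $a-u$ has type $J$ and $H_\bb^{q(J)}(S)_{a-u}\ne0$.

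\begin{Lemma}\label{spectral}
\begin{itemize}
\item[(1)] If every summand of every $C_p$ contributing in degree $a$ has a type $J$ with $q(J)\ne p$, then $H^0_\bb(S/I)_a=0$.
\item[(2)] Let $J\ne\emptyset$, let $S(-u)$ be a summand of $C_{q(J)}$, and put $a=u-\sum_{j\in J}m_je_j$. Suppose that whenever a summand $S(-u')$ of some $C_p$ contributes in degree $a$ with type $J'$, one has
$$J'\subseteq J,\qquad q(J')\le p,\qquad u'_j\le u_j\ \text{ for all } j\in J.$$
Then $H^0_\bb(S/I)_a\ne0$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Lemma \ref{bertini} the higher homology of $C$ is $\bb$-torsion. Hence the spectral sequence with $E_1^{-p,q}=H^q_\bb(C_p)_a$ converges, in total degree $0$, to $H^0_\bb(S/I)_a$. This gives (1).

In (2) the $E_1$ page vanishes in positive total degree and in the rows $q>q(J)$. So it suffices to show that
$$H^{q(J)}_\bb(C_{q(J)+1})_a\to H^{q(J)}_\bb(C_{q(J)})_a$$
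is not surjective. The summand $S(-u)$ contributes to the target by \eqref{kunneth}. A summand $S(-u')$ contributing to the source has $u'_j\le u_j$ for $j\in J$. It also has $u'_j\le a_j=u_j$ for $j\notin J$, because its type lies in $J$. Thus $u'\le u$, and by minimality the component $S(-u')\to S(-u)$ of the differential is zero.
\end{proof}

\section{The main result}

\begin{Theorem}\label{main}
For collections $\A$ and $\B$ of non-empty subsets of $[n]$, the following are equivalent.
\begin{itemize}
\item[(1)] $(\A,\B)$ is a radical pair over every infinite field.
\item[(2)] $(\A,\B)$ is a radical pair over some infinite field.
\item[(3)] $\Gamma(\A)$ is a forest, and $\rho_\A(J)+\eps_\B(J)\le2(|J|-1)$ for every non-empty $J\subseteq[n]$.
\end{itemize}
\end{Theorem}

\begin{proof}
Clearly (1) implies (2). The other two implications share an estimate. Suppose that $\Gamma(\A)$ is a forest, and put
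$$\Delta(J)=\rho_\A(J)+\eps_\B(J)-2(|J|-1).$$
Let $I_0$ have support $\A$, let the $g_w\in S_{B_w}$ be general, and let $I=I_0+(g)$. For $L\ne\emptyset$ let $C^L$ be the complex of Section \ref{general}, formed over $S^L$ from $I_0^L$ and the $g_w$ with $B_w\subseteq L$. The summands of $C^L_p$ have the form $S^L(-c-d_W)$. Here $(i,c)$ is a Betti degree of $S/I_0$, $W\subseteq[t]$, $d_W$ is the sum of the degrees $B_w$ with $w\in W$, and $p=i+|W|$.

Assume that such a summand contributes with type $J$ in a degree $a\in\NN^n$ with support $L$. By \eqref{kunneth} we have $m_j\le c_j+(d_W)_j-1$ for all $j\in J$. Theorem \ref{bound} gives $c(J)\le i+\rho_\A(J)$, and $d_W(J)\le|W|+\eps_\B(J)$ by definition. Therefore
\begin{equation}\label{estimate}
q(J)\le1+c(J)+d_W(J)-2|J|\le p-1+\Delta(J).
\end{equation}

We prove that (3) implies (1). Since $\Delta\le0$, the estimate gives $q(J)<p$ for every contributing summand. Apply Lemmas \ref{bertini} and \ref{spectral}(1) in each of the finitely many rings $S^L$. By Lemma \ref{reduce}, $I$ is radical.

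We prove that (2) implies (3) by contraposition. Suppose first that $\Gamma(\A)$ has a cycle. By Theorem \ref{cdg} some $I_0$ with support $\A$ is not radical. Adjoin $t$ new variables to each block, and set $R=S/\sqrt{I_0}$ and $N=\sqrt{I_0}/I_0\neq0$. Each $\mm_j$ has grade at least $t$ on $R$, and the grade drops by at most one modulo a regular element. Choosing the $g_w$ one at a time, we see that $g$ is $R$-regular for a Zariski dense set of tuples. For these tuples $N/(g)N$ embeds in $S/(I_0+(g))$. It is non-zero by Nakayama's lemma and consists of nilpotents, so (2) fails.

Suppose next that $\Gamma(\A)$ is a forest, and let $J$ be a minimal non-empty set with $\Delta(J)\ge1$. Then $|J|\ge2$, since $\Delta$ vanishes on singletons. Let $t_j$ be the number of indices $w$ with $j\in B_w$. By minimality, removing a label $j$ from $J$ lowers $\rho_\A+\eps_\B$ by at least $3$. It lowers $\eps_\B$ by at most $t_j$. It lowers $\rho_\A$ by at most $2$, and not at all if $s_j=0$. Hence
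\begin{equation}\label{room}
t_j\ge1\quad\text{and}\quad \mu_j\le s_j+t_j-1\qquad\text{for all }j\in J.
\end{equation}

Take the ideal $I_0$ and the Betti degree $(i,c)$ that Proposition \ref{sharp} provides for $J$. Put
$$W=\{w: B_w\cap J\ne\emptyset\},\qquad p=i+|W|,\qquad u=c+d_W.$$
Then $u_j=s_j+t_j$ for $j\in J$, and $u(J)=p+\rho_\A(J)+\eps_\B(J)$. We claim that
$$1+\sum_{j\in J}(\mu_j-1)\ \le\ p\ \le\ 1+\sum_{j\in J}(u_j-2).$$
The right inequality is the condition $\Delta(J)\ge1$. The left one holds because $W\ne\emptyset$, $i=\sum_{j\in J}s_j-\rho_\A(J)$, and $\rho_\A(J)$ is at most the number of $j\in J$ with $s_j>0$.

By the claim and \eqref{room}, we can choose integers $m_j$, $j\in J$, with $\mu_j\le m_j\le u_j-1$ and $q(J)=p$. For $j\notin J$ put $m_j=s_j+t_j+1$. Extend $I_0$ to $S(m)$, which does not change its Betti degrees. Let $a=u-\sum_{j\in J}m_je_j$. Then $a\in\NN^n$, and $L=\supp(a)=\supp(u)$ contains $J$. In particular $S^L(-u)$ is a summand of $C^L_p$.

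We check the hypotheses of Lemma \ref{spectral}(2). Let $S^L(-u')$ be a summand of $C^L_{p'}$ contributing in degree $a$ with type $J'$. Write $u'=c'+d_{W'}$ and $p'=i'+|W'|$. By Proposition \ref{sharp}(1) we have $u'_j\le s_j+t_j$ for all $j$. So $u'_j\le u_j$ for $j\in J$, and $a_j-u'_j>-m_j$ for $j\notin J$. The latter gives $J'\subseteq J$.

If $J'\ne J$, then $q(J')<p'$ by \eqref{estimate} and the minimality of $J$. If $J'=J$, then \eqref{kunneth} forces $u'_j=s_j+t_j$ for all $j\in J$. Thus $W'\supseteq W$ and $c'(J)=c(J)$. Theorem \ref{bound} gives $i'\ge c(J)-\rho_\A(J)=i$, so $p'\ge p=q(J)$.

We conclude that $H^0_{\bb_L}(S^L/I^L)_a\ne0$ for general $g$. By Lemma \ref{reduce}, $I$ is not radical, and (2) fails.
\end{proof}

When all the forms are general, the bound defining a forest is exactly doubled.

\begin{Corollary}
General forms of degrees $\B$ generate a radical ideal in every $S(m)$ if and only if $\eps_\B(J)\le2(|J|-1)$ for all $J\ne\emptyset$. If the $B_w$ are the edges of a multigraph on $[n]$, this means that the multigraph is a union of two forests.
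\end{Corollary}

\begin{proof}
For $\A=\emptyset$ we have $\rho_\A=0$. For a multigraph, $\eps_\B(J)$ counts the edges inside $J$. By Nash-Williams' theorem \cite{NW}, these counts are at most $2(|J|-1)$ exactly when the edge set is a union of two forests.
\end{proof}

The mixed criterion is not the conjunction of the two extreme ones.

\begin{Example}
Let $\A=\{\{1,4\},\{4,2\},\{2,5\},\{5,3\}\}$, and let $\B$ consist of two copies of $\{1,2\}$ and two copies of $\{2,3\}$. Then $\A$ is a path, and the eight edges together form a union of two forests. So $(\A,\emptyset)$ and $(\emptyset,\A\cup\B)$ are radical pairs. But $(\A,\B)$ is not, since $J=\{1,2,3\}$ has $\rho_\A(J)=1$ and $\eps_\B(J)=4$.
\end{Example}

\section{A fixed polynomial ring}\label{fixed}

From now on $m$ is fixed. We begin with general forms of arbitrary degrees $d_1,\dots,d_t\in\NN^n\setminus\{0\}$. For $W\subseteq[t]$ put $d_W=\sum_{w\in W}d_w$, and let $W(J)$ be the set of $w\in W$ such that $\supp(d_w)$ meets $J$.

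\begin{Definition}\label{critical}
A pair $(W,J)$, with $W\subseteq[t]$ and $\emptyset\ne J\subseteq[n]$, is critical if:
\begin{itemize}
\item[(a)] $|W|=q(J)$;
\item[(b)] $|W(J')|\ge q(J')$ for all non-empty $J'\subseteq J$;
\item[(c)] $(d_W)_j>m_j$ for all $j\in J$.
\end{itemize}
\end{Definition}

Conditions (a) and (b) are modelled on the essential families of the theory of sparse resultants \cite{St}.

\begin{Theorem}\label{fixedgeneral}
Let $g_w\in S_{d_w}$ be general forms. The ideals $(g_w: w\in W)$, $W\subseteq[t]$, are all radical if and only if there is no critical pair.
\end{Theorem}

\begin{proof}
Let $(W,J)$ be critical. Apply Lemma \ref{spectral}(2) over $S^L$, where $L=\supp(d_W)$, to the Koszul complex of the $g_w$ with $w\in W$, taking $u=d_W$. By (c), the degree $a=u-\sum_{j\in J}m_je_j$ lies in $\NN^n$ and has support $L$. Every shift $u'=d_{W'}$ satisfies $u'\le u$, so a contributing summand has type $J'\subseteq J$. By \eqref{kunneth} it has $u'_j=u_j$ for $j\in J'$. Then $W'\supseteq W(J')$, and $|W'|\ge q(J')$ by (b). Lemma \ref{reduce} shows that $(g_w: w\in W)$ is not radical.

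Conversely, assume that there is no critical pair. This hypothesis passes to subfamilies and to the rings $S^L$. By Lemmas \ref{reduce} and \ref{bertini}, it is enough to prove the following for $I=(g_1,\dots,g_t)$: if all $a_j\ge1$ and $\phi\in S_a$ is $\bb$-torsion modulo $I$, then $\phi\in I$. We use the perturbation formula for split double complexes (compare \cite[Lemma 3.5]{EFS}), which we rederive in the form we need.

Let $D_j$ be the \v Cech complex of the standard cover of $\PP^{m_j-1}$, summed over all twists. Let $D=D_1\otimes_K\dots\otimes_KD_n$, with differential $\delta$. Splitting $D_j$ as a complex of graded vector spaces gives a projection $\pi_j$ onto a copy of its cohomology and a homotopy $h_j$ with
$$1-\pi_j=\delta h_j+h_j\delta,\qquad h_jh_j=h_j\pi_j=\pi_jh_j=0.$$
The same identities hold on $D$, with the usual signs, for $\pi=\pi_1\otimes\dots\otimes\pi_n$ and $h=\sum_jh^{(j)}$, where
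$$h^{(j)}=\pi_1\otimes\dots\otimes\pi_{j-1}\otimes h_j\otimes1\otimes\dots\otimes1.$$

Let $(\K,\partial)$ be the Koszul complex of $g$. By Lemma \ref{bertini}, the total complex of $D\otimes_S\K$ computes, in degree $a$, the cohomology of $\OO_{Z(I)}(a)$. Hence $\phi=(\delta+\partial)\sum_{p\ge1}\eta_p$ with $\eta_p\in D^{p-1}\otimes\K_p$. Subtracting $(\delta+\partial)h\eta_p$ for decreasing $p$, and using $h\delta h=h$, we may assume that $h\eta_p=0$ for all $p$. Since $\delta\eta_p=-\partial\eta_{p+1}$, we get $\eta_p=\pi\eta_p-h\partial\eta_{p+1}$. Therefore
$$\phi=\pi\partial\eta_1=\sum_{p\ge1}\pi\partial(-h\partial)^{p-1}\pi\eta_p.$$
So $\phi$ is a signed sum of terms
\begin{equation}\label{word}
\pi\,g_{w_p}\,h^{(j_{p-1})}\,g_{w_{p-1}}\cdots h^{(j_1)}\,g_{w_1}\,\pi\xi,
\end{equation}
where $W=\{w_1,\dots,w_p\}$ has $p$ elements and $\xi\in D^{p-1}$ has degree $a-d_W$.

Consider a non-zero term, and let $J$ be the type of $a-d_W$. If $J=\emptyset$, then $p=1$ and $\pi\xi\in S$, so the term lies in $I$. It remains to show that $(W,J)$ is critical if $J\ne\emptyset$. As $\pi\xi\ne0$, the K\"unneth formula gives $p=q(J)$ and $(d_W)_j\ge a_j+m_j$ for $j\in J$. These are (a) and (c). Moreover $\pi\xi$ has cohomological degree $m_j-1$ in the factor $D_j$ for $j\in J$. So $h^{(j)}$ occurs exactly $m_j-1$ times in \eqref{word}.

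Let $\emptyset\ne J'\subseteq J$. The operators $h^{(j)}$ with $j\in J'$ cut the sequence $g_{w_1},\dots,g_{w_p}$ into $q(J')$ segments. We claim that each segment contains a $g_w$ with $w\in W(J')$. If there is only one segment, this follows from (c). Otherwise, suppose that some segment contains no such form. Within it, each factor $D_j$ with $j\in J'$ is acted on only by $1$ or $\pi_j$. The segment is bounded by some $h^{(j)}$ with $j\in J'$ on one side, and by $\pi$ or some $h^{(k)}$ with $k\ge j$ on the other. On $D_j$ the first of these acts as $h_j$, and the second as $h_j$ or $\pi_j$. The term then vanishes, a contradiction. This proves the claim, and (b) follows.
\end{proof}

We turn to arbitrary forms, now for the grading $\deg x_{ij}=\gamma_j$, where $\gamma_1,\dots,\gamma_n$ lie in any abelian group $G$. Fix $\alpha_1,\dots,\alpha_s\in G$, and let $M_v$ be the set of monomials of degree $\alpha_v$. We assume:
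\begin{itemize}
\item[(H)] if $m_j=1$, then for each $v$ all monomials of $M_v$ have the same exponent in $x_{1j}$.
\end{itemize}
This holds for the standard grading and every $m$. It also holds for every grading in which each variable shares its degree with another one, once the variables are grouped by degree. Let $\Gamma$ be the bipartite graph joining $v$ to $j$ when $m_j\ge2$ and some monomial of $M_v$ involves the block $j$.

\begin{Theorem}\label{gradings}
Assume {\rm(H)}. All ideals $(f_1,\dots,f_s)$ with $f_v\in S_{\alpha_v}$ are radical if and only if, for every $v$, each monomial of $M_v$ has degree at most one in each block and does not involve two blocks connected in $\Gamma-v$. In particular, for the standard grading, all ideals of $S(m)$ with support $\A$ are radical if and only if every cycle of $\Gamma(\A)$ contains a label $j$ with $m_j=1$.
\end{Theorem}

\begin{proof}
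Replacing a variable by another one of the same block preserves $M_v$. So a monomial of degree at least two in some block yields a non-radical principal ideal.

Suppose next that a monomial of $M_v$ involves the ends of a path $j_0,v_1,j_1,\dots,v_r,j_r$ of $\Gamma-v$, with $r\geq1$. Put $z_k=x_{1j_k}$ and $y_j=x_{m_jj}$; these variables are distinct. We can choose
$$f_{v_k}=\lambda_kz_{k-1}-\lambda'_kz_k\quad(1\le k\le r),\qquad f_v=\lambda z_0z_r,$$
where $\lambda,\lambda_k,\lambda'_k$ are monomials in the $y_j$, and set the other generators equal to zero. After the $y_j$ are inverted, $z_0$ is a non-zero element of square zero in the quotient. So the condition is necessary.

Assume now that it holds. By (H) we have $f_v=\nu_vf'_v$, where $\nu_v$ is a squarefree monomial in the blocks with $m_j=1$ and $f'_v$ involves only the other blocks. Grade $S$ by the exponents of the variables with $m_j=1$. The component of $(f_1,\dots,f_s)$ at a monomial $\nu$ is $\nu\cdot(f'_v:\nu_v\mid\nu)$, and $\nu_v$ divides a power of $\nu$ only if it divides $\nu$. It is thus enough to show that every set of non-constant $f'_v$ generates a radical ideal.

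Consider the equivalence relation on labels generated by lying on a common cycle of $\Gamma$. Each class lies in one component of $\Gamma-v$, for every $v$. So each monomial of $f'_v$ has degree at most one in the variables of each class. Let $A_v$ be the set of classes adjacent to $v$. The incidence graph of the $A_v$ is a forest. Indeed, a cycle through $v$ would give two inequivalent neighbours of $v$ that are connected in $\Gamma-v$, and these would lie on a common cycle of $\Gamma$.

Now regard each class as one block, adjoin a new variable to it, and homogenize $f'_v$ to a form of degree $A_v$. These forms generate a radical ideal by Theorem \ref{cdg}. The quotient by the $f'_v$ is the degree zero part of a localization of the resulting reduced ring, so it is reduced.
\end{proof}

\begin{Remark}
Three questions are left open. For fixed $m$ we have no criterion when arbitrary and general forms occur together. Theorem \ref{fixedgeneral} concerns all subfamilies at once, and a single ideal can be radical although a critical pair exists: take four general bilinear forms in Remark \ref{bilinear}. Finally, we do not know what replaces Theorem \ref{gradings} when (H) fails.
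\end{Remark}

\end{document}
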